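\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\nn}{\mathbf n}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=*,itemsep=3pt,topsep=5pt}

\title[Minimizers of the Monge--Amp\`ere eigenvalue]
{Triangles are the only planar minimizers of the Monge--Amp\`ere eigenvalue, and cubes minimize it among zonoids in every dimension}
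\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that triangles are the only minimizers of the Monge--Amp\`ere eigenvalue among planar convex domains of fixed area, as conjectured by Gu, with a stability estimate of optimal order. In every dimension $n$, we prove Le's cube conjecture for zonoids, and his simplex conjecture for polytopes with at most $n+3$ vertices and for all domains whose volume product is at least that of a cube. We also prove both conjectures in a neighborhood of the conjectured minimizers. The main tool is the convexity of $\lambda^{-1/2}$ along arbitrary shadow systems in $\R^n$.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}\label{sec:intro}

This paper determines all planar minimizers of the Monge--Amp\`ere eigenvalue at fixed area, and proves sharp reverse isoperimetric inequalities for this eigenvalue on several classes of domains in every dimension.

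\medskip
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded convex domain. There is exactly one constant $\lambda=\lambda[\Omega]>0$ such that
\[
 \det D^2u=\lambda|u|^n\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
\]
has a nonzero convex solution. For smooth, uniformly convex domains, this is due to Lions \cite{Lions}, and Tso \cite{Tso} found a variational formula for $\lambda$. Le \cite{Le2018} treated general convex domains. The quantity
\[
 \kappa(\Omega)=|\Omega|^2\lambda[\Omega]
\]
is affine invariant, and it is largest for ellipsoids \cite{BNT,Le2018}. Le conjectured that it is smallest for simplices and, among centrally symmetric domains, for cubes \cite[Conjecture~1.5]{Le2018}.

\medskip
Gu \cite{Gu} recently proved both conjectures for $n=2$. His argument leaves the equality cases open, and he conjectured that triangles are the only minimizers. It also depends on the dimension, because it uses a quadratic expression for the energy in terms of a partial Legendre transform.

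\medskip
To state our results, we use the Banach--Mazur distance
\[
 d(\Omega,K)=\min\{t\geq1: A\Omega\subset K\subset tA\Omega+X\text{ for some invertible affine }A\text{ and }X\in\R^n\},
\]
and the volume product $\cP(\Omega)=|\Omega|\min_{X\in\Omega}|(\Omega-X)^\circ|$, where $^\circ$ denotes the polar body. A cube has volume product $4^n/n!$. A \emph{zonotope} is a finite Minkowski sum of segments, and a \emph{zonoid} is a Hausdorff limit of zonotopes.

\begin{theorem}[Comparison with the simplex]\label{thm:simplex}
Let $n\geq2$ and let $T\subset\R^n$ be a simplex. There is $c=c(n)>0$ such that
\begin{equation}\label{eq:simplex}
 \kappa(\Omega)\geq\bigl[1+c\,(d(\Omega,T)-1)\bigr]\kappa(T)
\end{equation}
for every bounded convex domain $\Omega\subset\R^n$ in each of the following cases:
\begin{enumerate}
\item $n=2$;
\item $d(\Omega,T)\leq1+c$;
\item $\Omega$ is a polytope with at most $n+3$ vertices, or with at most $7$ vertices if $n=3$;
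\item $\cP(\Omega)\geq4^n/n!$.
\end{enumerate}
In all these cases, $|\Omega|=|T|$ implies $\lambda[\Omega]\geq\lambda[T]$, with equality only if $\Omega$ is a simplex.
\end{theorem}

\begin{theorem}[Comparison with the cube]\label{thm:cube}
Let $n\geq2$ and let $Q\subset\R^n$ be a cube. There is $c=c(n)>0$ such that
\begin{equation}\label{eq:cube}
 \kappa(\Omega)\geq\bigl[1+c\,(d(\Omega,Q)-1)\bigr]\kappa(Q)
\end{equation}
for every centrally symmetric bounded convex domain $\Omega\subset\R^n$ that is a zonoid or satisfies $d(\Omega,Q)\leq1+c$. In particular, among zonoids of a given volume, the minimizers of $\lambda$ are exactly the parallelotopes.
\end{theorem}

Theorem \ref{thm:simplex}(i) proves Gu's conjecture. Every centrally symmetric planar convex body is a zonoid, so Theorem \ref{thm:cube} also settles the symmetric equality case in the plane. Domain monotonicity gives $\kappa(\Omega)\leq d(\Omega,K)^{2n}\kappa(K)$ for all $\Omega$ and $K$. Hence the linear order in \eqref{eq:simplex} and \eqref{eq:cube} is optimal.

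\medskip
Condition (iv) is the symmetric Mahler inequality. It holds for all centrally symmetric domains in $\R^3$ by Iriyeh--Shibata \cite{IS}, and a proof in all dimensions is given in the recent preprint \cite{OAIsym}. With that result, \emph{every centrally symmetric convex domain has a larger eigenvalue than a simplex of the same volume}. The theorems above do not depend on \cite{OAIsym}. We do not prove Le's conjectures for arbitrary domains when $n\geq3$; see Remark \ref{rem:open}.

\medskip
Our main tool concerns the shadow systems of Rogers and Shephard \cite{RS}. These are the families of convex domains of the form
\[
 \overline{\Omega_t}=\{X+t\beta e:(X,\beta)\in L\},
\]
where $L\subset\R^{n+1}$ is compact and convex, $e\in\R^n\setminus\{0\}$, and $t$ ranges over an interval.

\begin{theorem}[Convexity along shadow systems]\label{thm:shadow}
For every shadow system of bounded convex domains in $\R^n$, $n\geq2$, the function $t\mapsto\lambda[\Omega_t]^{-1/2}$ is convex.
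\end{theorem}

This function is affine when a domain is stretched in one direction. For planar parallel chord movements of polygons, Gu \cite{Gu} showed that $\lambda$ itself is concave.

\medskip
Several of our statements are modeled on results for the volume product. The analogue of Theorem \ref{thm:shadow} for polar volumes is due to Campi--Gronchi \cite{CG} and Meyer--Reisner \cite{MR}, and the latter applied it to polytopes with at most $n+3$ vertices. Local minimality of the volume product at the cube and at the simplex was proved in \cite{NPRZ} and \cite{KR}. The deformations in Section \ref{sec:proofs} are taken from this literature: we use the admissible speeds and the dimension count of Chen--Li--Xi--Xu \cite{CLXX}, and a deformation of zonotopes due to Campi--Gronchi \cite{CG2}. For the eigenvalue, Proposition \ref{prop:minkowski} is a linearized form of the Brunn--Minkowski inequality of Salani \cite{Salani} and Le \cite{Le2018,LeBM}. Proposition \ref{prop:polar} bounds $\lambda$ from below by the polar volume; a sharp upper bound by the torsional rigidity was recently obtained in \cite{DMNST}.

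\medskip
The proofs have the following parts.
\begin{enumerate}
\item We split the Legendre transform of a test function according to the sign of the last dual variable. After a projective change of variables, each half of the energy is an integral against a $(-1/2)$-concave measure. We optimize the two halves separately and compare the optimizers by Borell's inequality. This gives Theorem \ref{thm:shadow}.
\item Minkowski's inequality in $\R^{2n+1}$ bounds $\lambda[\Omega]$ from below by an affine functional of the support function of $\Omega$. Near a simplex or a cube, the gain in this bound exceeds the loss of volume. See Proposition \ref{prop:local}.
\item Shadow systems join the polytopes under consideration to a simplex or a parallelotope, and $\kappa$ never exceeds its initial value on the way. The local estimate then yields stability and the equality cases.
\item Theorem \ref{thm:simplex}(iv) follows from the Blaschke--Santal\'o inequality and an explicit test function on the simplex.
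\end{enumerate}

Convex domains are always bounded, open, and nonempty. Faces and support functions refer to their closures, and the eigenvalue of a convex body is that of its interior. We write $B$ for the unit ball of $\R^n$ and $\omega_n=|B|$. Let $\cA(\Omega)$ be the set of nonzero convex functions in $C(\overline\Omega)$ that vanish on $\partial\Omega$. For $u\in\cA(\Omega)$ with Monge--Amp\`ere measure $\mu_u$, put $I[u]=\int_\Omega|u|\dd\mu_u$. By \cite[Theorem~1.1]{Le2018},
\begin{equation}\label{eq:rayleigh}
 \lambda[\Omega]=\min_{u\in\cA(\Omega)}\frac{I[u]}{\int_\Omega|u|^{n+1}}.
\end{equation}
The eigenfunction attains the minimum, belongs to $C^\infty(\Omega)$, and is unique up to a positive factor. It is Lipschitz on $\overline\Omega$ by \cite[Theorem~1.1]{Le2026}. We also use from \cite{Le2018} that $\lambda$ is continuous in the Hausdorff distance, and that $\lambda[A\Omega+X]=|\det A|^{-2}\lambda[\Omega]$ for invertible matrices $A$. We call $u$ \emph{normalized} if $\int_\Omega|u|^{n+1}=1$. Standard facts on convex bodies can be found in \cite{Sch}.

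\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:energy} contains the affine lower bound for $\lambda$. Theorem \ref{thm:shadow} is proved in Section \ref{sec:shadow}, and local minimality in Section \ref{sec:local}. Section \ref{sec:polar} compares $\kappa$ with the volume product. Section \ref{sec:proofs} completes the proofs of Theorems \ref{thm:simplex} and \ref{thm:cube}.

\section{Monge--Amp\`ere energy and Minkowski's inequality}\label{sec:energy}

For $u\in C(\overline\Omega)$ and $\xi\in\R^n$, let
\[
 u^*(\xi)=\max_{X\in\overline\Omega}\{\xi\cdot X-u(X)\},\qquad h_\Omega(\xi)=\max_{X\in\overline\Omega}\xi\cdot X.
\]
The following identity is due to Zhou \cite[Lemma~2.2]{Zhou}; see also \cite[Lemma~2.1]{Gu}.

\begin{lemma}\label{lem:energy}
If $u\in\cA(\Omega)$ is Lipschitz, then $u^*\geq h_\Omega$ and
\[
 I[u]=(n+1)\int_{\R^n}(u^*-h_\Omega)\dd\xi.
\]
\end{lemma}

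\begin{proof}
We recall the argument. The function $w=u^*-h_\Omega$ is nonnegative and Lipschitz. It vanishes outside the bounded set $\partial u(\Omega)$, since there the maximum defining $u^*$ is attained on $\partial\Omega$. The measure $\mu_u$ is the image of Lebesgue measure on $\partial u(\Omega)$ under $Du^*$. Almost everywhere in $\R^n$, we have $|u|(Du^*)=u^*-\xi\cdot Du^*=w-\xi\cdot Dw$. Integration by parts finishes the proof.
\end{proof}

\begin{proposition}\label{prop:minkowski}
Let $u$ be the normalized eigenfunction of a convex domain $K$, and let $\cD=Du(K)$. Then $\cD$ is a bounded, connected, open neighborhood of $0$. For every convex domain $\Omega$ and every normalized $v\in\cA(\Omega)$,
\begin{equation}\label{eq:minkowski}
 (n+1)\int_{\cD}v^*\dd\xi\geq(2n+1)\lambda[K],\qquad (n+1)\int_{\cD}h_K\dd\xi=2n\lambda[K].
\end{equation}
Consequently, if $\sigma$ is the multiple of Lebesgue measure on $\cD$ with $\int h_K\dd\sigma=1$, then
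\begin{equation}\label{eq:tangent}
 \lambda[\Omega]\geq\lambda[K]\Bigl(1+2n\int(h_K-h_\Omega)\dd\sigma\Bigr).
\end{equation}
In particular, $\Omega\subset K$ implies $\lambda[\Omega]\geq\lambda[K]$.
\end{proposition}

\begin{proof}
Since $D^2u>0$, the map $Du$ is a diffeomorphism onto $\cD$. The function $u$ is Lipschitz and has an interior minimum, which gives the first assertion.

Consider the convex body
\[
 L_v=\{(X,Y)\in\overline\Omega\times\R^{n+1}:|Y|\leq|v(X)|\}\subset\R^{2n+1},
\]
and define $L_u$ in the same way. Both have volume $\omega_{n+1}$. For $|e|=1$, the support function of $L_v$ at $(\xi,e)$ is $v^*(\xi)$. Up to a null set, $\partial L_u$ is parametrized by $(X,|u(X)|e)$, with $X\in K$ and $e\in\mathbb S^n$. Its outer unit normal is $(Du,e)/\sqrt{1+|Du|^2}$, and its area element is $|u|^n\sqrt{1+|Du|^2}\dd X\dd e$. Hence the first mixed volume is
\[
 V(L_u,\dots,L_u,L_v)=\frac{(n+1)\omega_{n+1}}{2n+1}\int_Kv^*(Du)|u|^n\dd X
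 =\frac{(n+1)\omega_{n+1}}{(2n+1)\lambda[K]}\int_{\cD}v^*\dd\xi.
\]
By Minkowski's first inequality, this is at least $\omega_{n+1}$, with equality for $v=u$. This proves the inequality in \eqref{eq:minkowski}. The identity follows from the case $v=u$, because $\lambda[K]=I[u]=(n+1)\int_{\cD}(u^*-h_K)$.

Finally, let $v$ be the normalized eigenfunction of $\Omega$. Lemma \ref{lem:energy} and \eqref{eq:minkowski} give
\[
 \lambda[\Omega]\geq(n+1)\int_{\cD}(v^*-h_\Omega)\dd\xi\geq(2n+1)\lambda[K]-2n\lambda[K]\int h_\Omega\dd\sigma,
\]
which is \eqref{eq:tangent}.
\end{proof}

\section{Convexity along shadow systems}\label{sec:shadow}

We write $X=(x,y)$ and $\xi=(q,p)$, with $x,q\in\R^{n-1}$. On the half-space $\bH=\{\eta=(\theta,s):\theta\in\R^{n-1},\ s>0\}$, let
\[
 \dd\nu=s^{-n-2}\dd\theta\dd s.
\]
On each of the sets $\{p>0\}$ and $\{p<0\}$, the substitution
\begin{equation}\label{eq:projective}
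 (\theta,s)=(q/|p|,\,1/|p|)\quad\text{transforms}\quad|p|\dd q\dd p\quad\text{into}\quad\dd\nu.
\end{equation}
The density of $\nu$, raised to the power $-1/(n+2)$, is convex. The Borell--Brascamp--Lieb inequality \cite{Borell,BL} therefore gives
\[
 \nu\bigl(\tfrac12(A_1+A_2)\bigr)^{-1/2}\leq\tfrac12\nu(A_1)^{-1/2}+\tfrac12\nu(A_2)^{-1/2}
\]
for convex sets $A_1,A_2\subset\bH$ of positive measure. Since $\nu$ is homogeneous of degree $-2$, it follows that, for $\tau_1,\tau_2,r>0$,
\begin{equation}\label{eq:borell}
 \tau_1^2\nu(A_1)\geq r\ \text{ and }\ \tau_2^2\nu(A_2)\geq r
 \quad\Longrightarrow\quad(\tau_1+\tau_2)^2\nu(A_1+A_2)\geq r.
\end{equation}

\subsection{A variational problem for half of the energy}

Fix a convex body $\Sigma\subset\R^{n-1}$, distinct points $\zeta_j=(x_j,z_j)\in\operatorname{int}\Sigma\times(0,\infty)$, and weights $m_j>0$, where $1\leq j\leq k$. For a concave function $b\in C(\Sigma)$, a vector $g\in\R^k$, and $\tau>0$, define
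\begin{gather*}
 b^\star(\theta)=\max_{x\in\Sigma}\{\theta\cdot x+b(x)\},\qquad
 \psi_j(\eta)=\zeta_j\cdot\eta+g_j-b^\star(\theta),\\
 E_b(g)=\int_{\bH}\bigl(\max_j\psi_j\bigr)_+\dd\nu,\qquad
 \Phi(b,\tau)=\sup_{g\in\R^k}\Bigl\{\sum_{j=1}^km_jg_j-\tau^2E_b(g)\Bigr\}.
\end{gather*}
Problems of this type are familiar from semi-discrete optimal transport.

\begin{lemma}\label{lem:half}
The supremum defining $\Phi(b,\tau)$ is attained at a vector $g$ with $g_j<b(x_j)$ for all $j$. Moreover,
\[
 \Phi(b_1+b_2,\tau_1+\tau_2)\leq\Phi(b_1,\tau_1)+\Phi(b_2,\tau_2).
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The maximizer.}
Let $O=\{g:g_j<b(x_j)\text{ for all }j\}$. Since $x_j$ is an interior point of $\Sigma$, there are $c,C>0$ with
\[
 b^\star(\theta)-\theta\cdot x_j\geq\max\{b(x_j),\,c|\theta|-C\}.
\]
Thus, for $g$ in a compact subset of $O$, the integrand of $E_b$ is at most $C's$ and is supported in a fixed set $\{s\geq c',\ |\theta|\leq C's\}$ with $c'>0$. Both $1$ and $s$ are $\nu$-integrable on this set. The sets $\{\psi_j=\psi_l\}$, $l\neq j$, are null. So are the level sets of $\psi_j$, which is strictly increasing in $s$. By dominated convergence, $E_b$ is finite and differentiable on $O$, and
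\[
 \frac{\partial E_b}{\partial g_j}=\nu(C_j),\qquad
 C_j=\{\eta\in\bH:\psi_j>0\text{ and }\psi_j>\psi_l\text{ for all }l\neq j\}.
\]
The cells $C_j$ are disjoint. They are convex, because $\psi_j$ is concave and $\psi_j-\psi_l$ is affine.

Choose $\theta_j$ with $b^\star(\theta_j)=\theta_j\cdot x_j+b(x_j)$. If $\epsilon=b(x_j)-g_j>0$, then
\[
 E_b(g)\geq\int_{\bH}\bigl(sz_j-\epsilon-|\theta-\theta_j|\operatorname{diam}\Sigma\bigr)_+\dd\nu=\frac{c_j}{\epsilon}
\]
by scaling, where $c_j>0$. By monotonicity, $E_b=\infty$ outside $O$. Also, $\sum m_jg_j-\tau^2E_b(g)$ tends to $-\infty$ as $g$ leaves the compact subsets of $O$. So a maximizer exists in $O$, and it satisfies
\begin{equation}\label{eq:cells}
 \tau^2\nu(C_j)=m_j\qquad\text{for all }j.
\end{equation}

\medskip
\emph{Step 2. Adding two maximizers.}
For $i=1,2$, let $g^i$ be a maximizer for $(b_i,\tau_i)$, with functions $\psi_j^i$ and cells $C_j^i$. Put $b=b_1+b_2$, $\tau=\tau_1+\tau_2$, and $g=g^1+g^2$, and let $\psi_j$, $C_j$ correspond to $(b,g)$. Since $b^\star(\theta_1+\theta_2)\leq b_1^\star(\theta_1)+b_2^\star(\theta_2)$, we have
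\begin{align*}
 \psi_j(\eta_1+\eta_2)&\geq\psi_j^1(\eta_1)+\psi_j^2(\eta_2),\\
 (\psi_j-\psi_l)(\eta_1+\eta_2)&=(\psi_j^1-\psi_l^1)(\eta_1)+(\psi_j^2-\psi_l^2)(\eta_2).
\end{align*}
Therefore, for $t_1,t_2\geq0$,
\begin{equation}\label{eq:inclusion}
 \bigl(C_j^1\cap\{\psi_j^1\geq t_1\}\bigr)+\bigl(C_j^2\cap\{\psi_j^2\geq t_2\}\bigr)\subset C_j\cap\{\psi_j\geq t_1+t_2\}.
\end{equation}
Taking $t_1=t_2=0$ and using \eqref{eq:borell} and \eqref{eq:cells}, we get $\tau^2\nu(C_j)\geq m_j$. Hence there is a superlevel set $C_j'$ of $\psi_j$ in $C_j$ with $\tau^2\nu(C_j')=m_j$.

For $0<r<m_j$, consider the decreasing rearrangement
\[
 \rho_j(r)=\sup\{t\geq0:\tau^2\nu(C_j\cap\{\psi_j\geq t\})\geq r\},
\]
and define $\rho_j^i$ from $\tau_i$, $C_j^i$, $\psi_j^i$ in the same way. By \eqref{eq:borell} and \eqref{eq:inclusion}, $\rho_j\geq\rho_j^1+\rho_j^2$. Integrating over $(0,m_j)$ and summing over $j$ gives
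\[
 \tau^2\sum_j\int_{C_j'}\psi_j\dd\nu\geq\sum_{i=1}^2\tau_i^2\sum_j\int_{C_j^i}\psi_j^i\dd\nu=\sum_{i=1}^2\tau_i^2E_{b_i}(g^i).
\]
The sets $C_j'$ are disjoint. So every $g'\in\R^k$ satisfies
\[
 \tau^2E_b(g')\geq\tau^2\sum_j\int_{C_j'}(\psi_j+g_j'-g_j)\dd\nu
 \geq\sum_{i=1}^2\tau_i^2E_{b_i}(g^i)+\sum_jm_j(g_j'-g_j^1-g_j^2).
\]
This says that $\sum_jm_jg_j'-\tau^2E_b(g')\leq\Phi(b_1,\tau_1)+\Phi(b_2,\tau_2)$.
\end{proof}

\subsection{Addition of vertical chords}

Now let $\Sigma$ be a polytope. For concave piecewise affine functions $a,b$ on $\Sigma$ with $a+b\geq0$ and $a+b\not\equiv0$, consider the polytope
\begin{equation}\label{eq:Kab}
 K(a,b)=\{(x,y):x\in\Sigma,\ -a(x)\leq y\leq b(x)\}.
\end{equation}
In the variables \eqref{eq:projective}, its support function is $|p|b^\star(\theta)$ for $p>0$ and $|p|a^\star(\theta)$ for $p<0$.

\begin{proposition}\label{prop:chords}
Let $K_i=K(a_i,b_i)$ for $i=1,2$, and let $K=K(a_1+a_2,b_1+b_2)$. Then
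\[
 \lambda[K]^{-1/2}\leq\lambda[K_1]^{-1/2}+\lambda[K_2]^{-1/2}.
\]
\end{proposition}

\begin{proof}
Put $a=a_1+a_2$, $b=b_1+b_2$, $\tau_i=\lambda[K_i]^{-1/2}$, and $\tau=\tau_1+\tau_2$. For a convex function $u\leq0$ on a polytope, let $\Gamma(u)=\{(X,z):0\leq z\leq|u(X)|\}$. Then $u^*(\xi)$ is the maximum of $\xi\cdot X+z$ over $\Gamma(u)$.

\medskip
\emph{Step 1. Piecewise affine test functions.}
Let $u_0$ be an eigenfunction of $K$, and let $X_1,X_2,\dots$ be a dense sequence of interior points. Define $u_l$ by requiring $\Gamma(u_l)$ to be the convex hull of $K\times\{0\}$ and the points $(X_j,|u_0(X_j)|)$, $j\leq l$. Then $u_l\in\cA(K)$ is piecewise affine and decreases to $u_0$. Since $u_l^*\leq u_0^*$, Lemma \ref{lem:energy} gives $I[u_l]\leq I[u_0]$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
 \int_K|u|^{n+1}\leq\tau^2I[u]
\end{equation}
for a fixed piecewise affine $u\in\cA(K)$.

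\medskip
\emph{Step 2. Splitting the energy.}
Let $A$ be the projection of the polytope $\Gamma(u)$ to the $(x,z)$-space. Then
\begin{equation}\label{eq:graphs}
 \Gamma(u)=\{(x,y,z):(x,z)\in A,\ -f(x,z)\leq y\leq g(x,z)\},
\end{equation}
where $f,g$ are piecewise affine, $f(x,0)=a(x)$, and $g(x,0)=b(x)$. Triangulate $A$ so that $f$ and $g$ are affine on each simplex. Number the vertices $\zeta_j=(x_j,z_j)$ so that $z_j>0$ for $j\leq k$ and $z_j=0$ for $j>k$. Since $u=0$ on $\partial K$, we have $x_j\in\operatorname{int}\Sigma$ for $j\leq k$. Let $\phi_j$ be the function that is affine on each simplex, equals $1$ at $\zeta_j$, and vanishes at the other vertices. Put $m_j=\int_Az^n\phi_j>0$. We use the data with $j\leq k$ in Lemma \ref{lem:half}, and set
\[
 \Psi(a,b,\tau)=\Phi(a,\tau)+\Phi(b,\tau)+\sum_{j>k}m_j(a+b)(x_j).
\]

Write $g_j=g(\zeta_j)$ and $E_b(g)=E_b(g_1,\dots,g_k)$, and similarly for $f$. For $p>0$, $u^*(q,p)$ is the largest of the numbers $q\cdot x_j+pg_j+z_j$. Those with $j>k$ are at most $h_K(q,p)$, while $u^*\geq h_K$. Hence
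\begin{equation}\label{eq:halfenergy}
 (u^*-h_K)(q,p)=p\,\Bigl(\max_{j\leq k}\{\zeta_j\cdot\eta+g_j\}-b^\star(\theta)\Bigr)_+.
\end{equation}
The same holds for $p<0$ with $|p|,f,a$ in place of $p,g,b$. By Lemma \ref{lem:energy} and \eqref{eq:projective},
\[
 \frac{I[u]}{n+1}=E_a(f)+E_b(g),\qquad
 \frac1{n+1}\int_K|u|^{n+1}=\int_{\Gamma(u)}z^n=\sum_jm_j(f_j+g_j).
\]
Together with Lemma \ref{lem:half}, this yields
\[
 \frac1{n+1}\Bigl(\int_K|u|^{n+1}-\tau^2I[u]\Bigr)\leq\Psi(a,b,\tau)\leq\Psi(a_1,b_1,\tau_1)+\Psi(a_2,b_2,\tau_2).
\]
It remains to show that the last two terms are nonpositive.

\medskip
\emph{Step 3. A test function on $K_i$.}
Let $(\tilde f_j)_{j\leq k}$ and $(\tilde g_j)_{j\leq k}$ attain $\Phi(a_i,\tau_i)$ and $\Phi(b_i,\tau_i)$. For $j>k$, set $\tilde f_j=a_i(x_j)$ and $\tilde g_j=b_i(x_j)$. Let $S$ be the right-hand side of \eqref{eq:graphs} with $\tilde f=\sum\tilde f_j\phi_j$ and $\tilde g=\sum\tilde g_j\phi_j$ in place of $f$ and $g$. It is a finite union of polytopes, and need not be convex.

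Since $a_i,b_i$ are concave, we have $\tilde f(x,z)\leq a_i(x)$ and $\tilde g(x,z)\leq b_i(x)$ on $A$. If $z>0$, then $\phi_j(x,z)>0$ for some $j\leq k$. In that case $x\in\operatorname{int}\Sigma$, and both inequalities are strict by Lemma \ref{lem:half}. Thus $S$ lies over $K_i$, and its points with $z>0$ lie over the interior of $K_i$. It follows that the convex hull of $S$ and $K_i\times\{0\}$ is $\Gamma(v)$ for a convex piecewise affine function $v$ that vanishes on $\partial K_i$.

For $p>0$, the maximum of $q\cdot x+py+z$ on $S$ is at most $\max_j(q\cdot x_j+p\tilde g_j+z_j)$. So \eqref{eq:halfenergy} holds for $v,K_i,\tilde g,b_i$ with $\leq$ in place of equality, and likewise for $p<0$. Therefore
\[
 \frac{I[v]}{n+1}\leq E_{a_i}(\tilde f)+E_{b_i}(\tilde g),\qquad
 \frac1{n+1}\int_{K_i}|v|^{n+1}\geq\int_Az^n(\tilde f+\tilde g)_+\geq\sum_jm_j(\tilde f_j+\tilde g_j).
\]
We conclude that
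\[
 (n+1)\Psi(a_i,b_i,\tau_i)\leq\int_{K_i}|v|^{n+1}-\frac{I[v]}{\lambda[K_i]}\leq0,
\]
by \eqref{eq:rayleigh}, or trivially if $v\equiv0$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shadow}]
By a linear change of variables and the continuity of $\lambda$, we may assume that $e=e_n$ and that $L$ is a polytope. Then $\overline{\Omega_t}=K(a_t,b_t)$ over a fixed base $\Sigma$. The function $b_t(x)=\max\{y+t\beta:(x,y,\beta)\in L\}$ is convex in $t$, and so is $a_t(x)$. If $t=(1-\vartheta)t_1+\vartheta t_2$ with $0<\vartheta<1$, then
\[
 \Omega_t\subset K\bigl((1-\vartheta)a_{t_1}+\vartheta a_{t_2},\,(1-\vartheta)b_{t_1}+\vartheta b_{t_2}\bigr).
\]
Now use domain monotonicity, Proposition \ref{prop:chords}, and $\lambda[K(\vartheta a,\vartheta b)]^{-1/2}=\vartheta\lambda[K(a,b)]^{-1/2}$.
\end{proof}

\section{Local minimality of simplices and cubes}\label{sec:local}

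In this section, $c$ and $C$ denote positive constants that depend only on $n$.

\begin{proposition}\label{prop:local}
Let $K$ be a simplex or a cube, and let $\Omega$ be a convex domain, centrally symmetric if $K$ is a cube. There is $\epsilon_0=\epsilon_0(n)>0$ such that $d(\Omega,K)\leq1+\epsilon_0$ implies
\[
 \kappa(\Omega)\geq\bigl[1+c\,(d(\Omega,K)-1)\bigr]\kappa(K).
\]
\end{proposition}

\begin{proof}
Take $K$ regular, centered at $0$, and of inradius $1$. For a facet $F$, let $\nn_F$ be its outer unit normal, which is also its centroid. Put $\ell_F(X)=1-\nn_F\cdot X$.

\medskip
\emph{Step 1. The position of $\Omega$.}
After applying an affine map to $\Omega$, we may assume that $K$ is a simplex of least volume containing $\Omega$. In the case of the cube, we assume instead that $\Omega=-\Omega$ and that $K$ has least volume among origin-symmetric parallelotopes containing $\Omega$. In both cases, $|K|\leq(1+\epsilon_0)^n|\Omega|$.

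It is classical that then $\nn_F\in\overline\Omega$ for every $F$ (see \cite{Klee}). Indeed, suppose that $\nn_F\notin\overline\Omega$. For the simplex, choose an affine function $\ell$ with $\ell\geq0$ on $\Omega$ and $\ell(\nn_F)<0$, and replace the constraint $\ell_F\geq0$ by $\ell_F+t\ell\geq0$, $t>0$. The derivative of the volume at $t=0$ is $\int_F\ell<0$. For the cube, choose $\xi\in\Omega^\circ$ with $\xi\cdot\nn_F>1$. Replacing $|\nn_F\cdot X|\leq1$ by $|\xi\cdot X|\leq1$ divides the volume by $\xi\cdot\nn_F$. Both conclusions contradict minimality.

In particular, $0\in\Omega$, and the gauge $\|\cdot\|$ of $\Omega$ is $C$-Lipschitz. Put
\[
 \varphi(X)=\|X\|-1,\qquad\delta=\max_{\overline K}\varphi.
\]
Then $\varphi$ is convex, $0\leq\varphi\leq\delta$ on $\partial K$, and $\varphi(\nn_F)=0$. Also, $\Omega\subset K\subset(1+\delta)\Omega$, so $d(\Omega,K)\leq1+\delta$. We may assume that $\delta>0$. Some vertex $V_0$ of $K$ has $\varphi(V_0)=\delta$, and hence
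\begin{equation}\label{eq:corner}
 \operatorname{dist}(V_0,\Omega)\geq c\delta.
\end{equation}
Thus $|K\setminus\Omega|\geq c\delta^n$, and $\delta$ is small when $\epsilon_0$ is small.

\medskip
\emph{Step 2. The gain in the eigenvalue.}
Let $\sigma$ be as in Proposition \ref{prop:minkowski}, and put $\varepsilon=\int(h_K-h_\Omega)\dd\sigma$. Then
\begin{equation}\label{eq:gain}
 \lambda[\Omega]\geq(1+2n\varepsilon)\lambda[K].
\end{equation}
Each vertex $V$ of $K$ lies in exactly $n$ facets. Its normal cone $N_V$ consists of the vectors $\xi=\sum_{F\ni V}\xi_F\nn_F$ with all $\xi_F\geq0$. On this cone,
\begin{equation}\label{eq:cone}
 h_K(\xi)=\sum_{F\ni V}\xi_F,\qquad
 0\leq(h_K-h_\Omega)(\xi)=\min_{X\in\overline\Omega}\sum_{F\ni V}\xi_F\ell_F(X)\leq\delta h_K(\xi).
\end{equation}
Moreover, $|X-V|\leq C\sum_{F\ni V}\ell_F(X)$ for $X\in\overline K$. Let $N_V(r)$ be the set of $\xi\in N_V\setminus\{0\}$ with $\xi_F\geq rh_K(\xi)$ for all $F\ni V$. By \eqref{eq:corner} and \eqref{eq:cone}, $h_K-h_\Omega\geq c\delta h_K$ on $N_{V_0}(1/(2n))$. Since $\cD$ is a neighborhood of $0$, we get
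\begin{equation}\label{eq:epsdelta}
 c\delta\leq\varepsilon\leq\delta.
\end{equation}

\medskip
\emph{Step 3. The depth of $\Omega$ near the vertices.}
Let $r=C_0\sqrt\delta$, where $C_0=C_0(n)$ is large and $\epsilon_0$ is so small that $r<1/(2n)$. For $V\in F$, put $V_F=(1-r)V+r\nn_F\in F$.

Fix $\xi\in N_V(r)$, and let $X$ attain the minimum in \eqref{eq:cone}. Then $\ell_F(X)\leq\delta/r=r/C_0^2$ for all $F\ni V$. For each such $F$, the point $X'=X/(1-\ell_F(X))$ lies in the hyperplane of $F$, and $|X'-V|\leq Cr/C_0^2$. For large $C_0$, it follows that
\[
 Y=\nn_F+\frac{1-r}{r}(V-X')\in F.
\]
Since $V_F=(1-r)X'+rY$ and $\ell_F(X)\leq r$, convexity gives
\[
 \varphi(V_F)\leq(1-r)\frac{\ell_F(X)}{1-\ell_F(X)}+r\delta\leq\ell_F(X)+r\delta.
\]
Therefore
\begin{equation}\label{eq:depth}
 h_K-h_\Omega\geq\sum_{F\ni V}\xi_F\,\varphi(V_F)-r\delta h_K\qquad\text{on }N_V(r).
\end{equation}

Let $M$ be the number of pairs $(V,F)$ with $V\in F$. The isometries of $K$ act transitively on these pairs. They preserve $\sigma$, by uniqueness of the eigenfunction. Hence $\int_{N_V}\xi_F\dd\sigma=1/M$. Since $\cD$ is bounded, $\sigma(N_V\setminus N_V(r))\leq Cr$. Integrating \eqref{eq:depth} and summing over $V$, we obtain
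\begin{equation}\label{eq:average}
 \frac1M\sum_{(V,F)}\varphi(V_F)\leq\varepsilon+C\delta^{3/2}.
\end{equation}

\medskip
\emph{Step 4. The loss of volume.}
Write $\langle\cdot\rangle_E$ for the average over a set $E$. In polar coordinates,
\[
 |\Omega|/|K|=\langle(1+\varphi)^{-n}\rangle_{\partial K}\geq1-n\langle\varphi\rangle_{\partial K}.
\]
The polytope $F_r=(1-r)F+r\nn_F$ has vertices $V_F$, and $\langle\varphi\rangle_F\leq\langle\varphi\rangle_{F_r}+Cr\delta$. Since $\varphi(\nn_F)=0$ and $\dim F=n-1$, convexity along rays from $\nn_F$ gives
\[
 \langle\varphi\rangle_{F_r}\leq\frac{n-1}{n}\langle\varphi\rangle_{\partial F_r},
\]
where $\partial F_r$ is the relative boundary. The last average is at most the mean of $\varphi$ over the vertices of $F_r$. To see this, average $\varphi$ over the isometries of $F_r$; the result is convex and equals that mean at every vertex. With \eqref{eq:average}, we conclude that
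\[
 |\Omega|/|K|\geq1-(n-1)\varepsilon-C\delta^{3/2}.
\]
By \eqref{eq:gain} and \eqref{eq:epsdelta}, for small $\epsilon_0$,
\[
 \frac{\kappa(\Omega)}{\kappa(K)}\geq(1+2n\varepsilon)\bigl(1-(n-1)\varepsilon-C\delta^{3/2}\bigr)^2\geq1+2\varepsilon-C\delta^{3/2}\geq1+c\delta.
\]
Since $\delta\geq d(\Omega,K)-1$, the proposition follows.
\end{proof}

\section{Comparison with the volume product}\label{sec:polar}

\subsection{A sharp lower bound by the polar volume}

The next inequality is an equality for ellipsoids.

\begin{proposition}\label{prop:polar}
Every convex domain $\Omega\subset\R^n$ satisfies $\kappa(\Omega)\geq\lambda[B]\,\omega_n^{-2}\,\cP(\Omega)^2$.
\end{proposition}

\begin{proof}
Place the origin at the Santal\'o point of $\Omega$, so that $\Omega^\circ$ has centroid $0$. Dilate so that $|\Omega^\circ|=\omega_n$. We must show that $\lambda[\Omega]\geq\lambda[B]$.

Let $\gamma$ be the cone probability measure on $\partial\Omega^\circ$, that is, the radial projection of normalized Lebesgue measure on $\Omega^\circ$. Its barycenter is $0$. If $L$ is a convex body with Santal\'o point $X$, then the inequalities of Jensen and Blaschke--Santal\'o give
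\begin{equation}\label{eq:urysohn}
 \int h_L\dd\gamma=\int h_{L-X}\dd\gamma\geq\Bigl(\int h_{L-X}^{-n}\dd\gamma\Bigr)^{-1/n}
 =\Bigl(\frac{\omega_n}{|(L-X)^\circ|}\Bigr)^{1/n}\geq\Bigl(\frac{|L|}{\omega_n}\Bigr)^{1/n}.
\end{equation}

Let $v$ be the normalized eigenfunction of $\Omega$. For $0\leq z<\max|v|$, put $L_z=\{v\leq-z\}$ and $r(z)=(|L_z|/\omega_n)^{1/n}$. Let $v^\sharp$ be the radial function with $\{v^\sharp\leq-z\}=r(z)\overline B$. It is normalized, and it belongs to $\cA(r(0)B)$ by the Brunn--Minkowski inequality. Since $v^*\geq h_{L_z}+z$, \eqref{eq:urysohn} shows that
\[
 \int v^*(s\xi)\dd\gamma(\xi)\geq\sup_z\{sr(z)+z\}=(v^\sharp)^*(se_1)\qquad\text{for }s>0.
\]
For $K=B$, the set $\cD$ of Proposition \ref{prop:minkowski} is a ball $\rho B$. Integrate the last inequality against $n\omega_ns^{n-1}\dd s$ over $(0,\rho)$, and note that $h_\Omega=1$ on $\partial\Omega^\circ$. By Lemma \ref{lem:energy} and \eqref{eq:minkowski},
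\[
 \lambda[\Omega]\geq(n+1)\int_{\rho\Omega^\circ}(v^*-h_\Omega)\geq(n+1)\int_{\rho B}\bigl((v^\sharp)^*-h_B\bigr)\geq\lambda[B].\qedhere
\]
\end{proof}

\subsection{Estimates for the ball and the simplex}

\begin{proposition}\label{prop:product}
Let $n\geq3$ and let $T\subset\R^n$ be a simplex. Every convex domain $\Omega\subset\R^n$ satisfies
\[
 \kappa(\Omega)\geq1.06\,\Bigl(\frac{n!\,\cP(\Omega)}{4^n}\Bigr)^2\kappa(T).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The ball.}
The normalized eigenfunction of $B$ has the form $u=-f(|X|)$, and
\[
 \lambda[B]=\int_0^{f(0)}\mu_u(\{u<-z\})\dd z=\omega_n\int_0^1|f'|^{n+1}\dd r.
\]
H\"older's inequality gives $\omega_nf(r)^{n+1}\leq(1-r)^n\lambda[B]$. Integrating against $nr^{n-1}\dd r$, we get
\begin{equation}\label{eq:ball}
 \lambda[B]\geq\binom{2n}{n}.
\end{equation}

\medskip
\emph{Step 2. The simplex.}
This step is valid for all $n\geq1$. Let $N=n+1$ and $T=\{X\in\R^n:x_0,\dots,x_n>0\}$, where $X=(x_1,\dots,x_n)$ and $x_0=1-x_1-\dots-x_n$. The function
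\[
 H=\Bigl(\frac1{x_0}+\dots+\frac1{x_n}\Bigr)^{-1}
\]
is concave and Lipschitz, and vanishes on $\partial T$. Take $u=-H$. Under the volume-preserving substitution $y_0=t$, $y_i=t-\xi_i$, we have $t-\xi\cdot X=\sum_{i=0}^nx_iy_i$. So $t\geq h_T(\xi)$ means that all $y_i\geq0$. In that case $\inf_T(\sum x_iy_i)/H=(\sum\sqrt{y_i})^2$, so $t<u^*(\xi)$ means that $\sum\sqrt{y_i}<1$. By Lemma \ref{lem:energy},
\[
 I[u]=N\Bigl|\Bigl\{y\in[0,\infty)^N:\sum\sqrt{y_i}<1\Bigr\}\Bigr|=\frac{N2^N}{(2N)!}=\frac{2^n}{(2N-1)!}.
\]
Since $|T|=1/n!$, formula \eqref{eq:rayleigh} gives
\begin{equation}\label{eq:simplexbound}
 \kappa(T)\leq\frac{2^n}{n!\,J_{n+1}},\qquad\text{where }J_N=(N-1)!\,(2N-1)!\int_TH^N.
\end{equation}
Regard $H$ as a homogeneous function on $(0,\infty)^N$. Using $(N-1)!H^N=\int_0^\infty t^{N-1}e^{-t/H}\dd t$, we find
\[
 J_N=(N-1)!\int_{(0,\infty)^N}e^{-\sum x_i}H^N\dd x=\int_0^\infty\Bigl(t\int_0^\infty e^{-x-t/x}\dd x\Bigr)^N\frac{\mathrm dt}{t}.
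\]
Hence the sequence $J_N$ is log-convex.

\medskip
\emph{Step 3. The constants.}
We have $J_2=6\int_0^1x^2(1-x)^2\dd x=1/5$. For $N=4$, let $w=(x_0x_1x_2x_3)^{1/2}$. Dirichlet's integral gives
\[
 \int_Tw^4=\frac{16}{11!},\qquad\int_T\frac{w^5}{H}=\frac{4\,\Gamma(7/2)^3\,\Gamma(5/2)}{12!}=\frac{10125\,\pi^2}{512\cdot12!}.
\]
By H\"older's inequality, $\int_TH^4\geq(\int_Tw^4)^5(\int_Tw^5/H)^{-4}$. Thus
\[
 J_4\geq\frac2{165}\Bigl(\frac{32768}{3375\,\pi^2}\Bigr)^4>\frac2{165}(0.98)^4>0.011.
\]
Log-convexity now gives $J_{N+1}/J_N\geq(J_4/J_2)^{1/2}>0.23$ for $N\geq4$.

Proposition \ref{prop:polar}, \eqref{eq:ball}, and \eqref{eq:simplexbound} imply
\[
 \frac{\kappa(\Omega)}{\kappa(T)}\geq\Bigl(\frac{n!\,\cP(\Omega)}{4^n}\Bigr)^2\frac{J_{n+1}}{R_n},\qquad\text{where }R_n=\frac{n!\,\omega_n^2}{8^n\binom{2n}{n}}.
\]
Here $R_3=\pi^2/960<0.0103$. Since $\omega_n$ is log-concave, $\omega_{n+1}^2/\omega_n^2\leq\omega_{n+1}/\omega_{n-1}=2\pi/(n+1)$. So, for $n\geq3$,
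\[
 \frac{R_{n+1}}{R_n}=\frac{(n+1)^2}{16(2n+1)}\cdot\frac{\omega_{n+1}^2}{\omega_n^2}\leq\frac{\pi(n+1)}{8(2n+1)}\leq\frac\pi{14}<0.23.
\]
Therefore $J_{n+1}/R_n\geq J_4/R_3>1.06$ for all $n\geq3$.
\end{proof}

\section{Proofs of Theorems \ref{thm:simplex} and \ref{thm:cube}}\label{sec:proofs}

We say that $P$ \emph{descends} to $P'$ if they are joined by a Hausdorff continuous path of convex domains on which $\kappa\leq\kappa(P)$. This relation is transitive.

\begin{lemma}\label{lem:descent}
Let $P_t$, $t_-\leq t\leq t_+$, be a shadow system of constant volume, where $t_-<0<t_+$. Then $P_0$ descends along this system to $P_{t_-}$ or to $P_{t_+}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:shadow}, there is $\beta\in\R$ with $\lambda[P_t]^{-1/2}\geq\lambda[P_0]^{-1/2}+\beta t$. Move in a direction in which $\beta t\geq0$.
\end{proof}

\subsection{Reduction to simplices}

Let $P$ be a polytope and $e\neq0$. Following \cite{CLXX}, a function $\alpha$ on the vertices of $P$ is an \emph{admissible speed} for $e$ if it agrees with an affine function on each facet that is not parallel to $e$. It is \emph{nontrivial} if it is not the restriction of one affine function on $\R^n$.

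\begin{lemma}\label{lem:removal}
If $P$ has a nontrivial admissible speed, then $P$ descends to a polytope with no more vertices and no more facets, and with fewer of at least one of the two.
\end{lemma}

\begin{proof}
Assume that $e=e_n$, and write $P=K(a,b)$ as in \eqref{eq:Kab}. Admissibility gives continuous functions $\beta,\gamma$ on $\Sigma$, affine on the projections of the upper and lower facets respectively, such that $\beta(x)=\alpha(x,y)$ at the upper vertices and $\gamma(x)=-\alpha(x,y)$ at the lower vertices. After adding a multiple of $y$ to $\alpha$, we have $\int_\Sigma(\beta+\gamma)=0$.

Consider the set of $t$ for which $a+t\gamma$ and $b+t\beta$ are concave and have nonnegative sum. It is described by finitely many affine inequalities in $t$. There is one for concavity across each ridge between two upper or two lower facets, and one for the chord length over each vertex of $\Sigma$. At $t=0$, all are strict except those for chords that consist of a single vertex of $P$. These hold identically, and we discard them. So the set is a closed interval with $0$ in its interior.

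This interval is bounded. If it contained $[0,\infty)$, then $\beta$ and $\gamma$ would be concave with $\beta+\gamma\geq0$. Then $\beta=-\gamma$ would be affine, and $\alpha$ would be trivial. The same argument excludes $(-\infty,0]$. Denote the interval by $[t_-,t_+]$.

For $t\in[t_-,t_+]$, the polytope $P_t=K(a+t\gamma,b+t\beta)$ is the convex hull of the points $V+t\alpha(V)e$, where $V$ runs over the vertices of $P$. This is a shadow system of constant volume, and $P_t$ has no more vertices or nonvertical facets than $P$. No vertical facet is created either. Indeed, if $a+b$ vanishes on a facet of $\Sigma$, then the face of $P$ above it lies in both an upper and a lower facet, so $\beta+\gamma$ vanishes there too. At $t_\pm$, one of the remaining inequalities is an equality, so two facets or two vertices merge. Now apply Lemma \ref{lem:descent}.
\end{proof}

\begin{lemma}\label{lem:simplices}
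Every polygon, and every polytope in Theorem \ref{thm:simplex}(iii), descends to a simplex.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:removal}, it suffices to find a nontrivial admissible speed when such a polytope $P$ is not a simplex. If all facets are simplices, then every speed is admissible, and a nontrivial one exists. This covers $n=2$.

Suppose that $P$ has at most $n+3$ vertices and a facet $F$ that is not a simplex. Then one or two vertices lie outside $F$. If there are two, say $V$ and $W$, take $e=V-W$, and let $\alpha$ be $1$ at $V$ and $0$ at the other vertices. This speed is nontrivial, since $F$ and $W$ affinely span $\R^n$. A facet not parallel to $e$ misses $V$ or $W$. On that facet, $\alpha$ is zero in the first case, and a multiple of the distance to the hyperplane of $F$ in the second. If only one vertex lies outside $F$, then $P$ is a pyramid over $F$. By induction on $n$, $F$ has a nontrivial admissible speed for some $e$ parallel to $F$. Its extension by $0$ at the apex is admissible for $P$.

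Finally, let $n=3$, and let $P$ have $7$ vertices, $f_1$ edges, and $f_2$ facets. Then $2f_1\geq21$, so Euler's formula gives $f_2=f_1-5\geq6$. A facet with $m$ vertices imposes $m-3$ linear conditions on $\alpha$. In total, there are $2f_1-3f_2=10-f_2\leq4$ conditions. Choose $e$ parallel to two facets with the most vertices. This removes either all conditions or at least two of them. The admissible speeds then form a space of dimension at least $5$, while the trivial ones form a space of dimension $4$.
\end{proof}

\subsection{Reduction to parallelotopes}

\begin{lemma}\label{lem:zonotopes}
Every zonotope with nonempty interior descends to a parallelotope through zonotopes.
\end{lemma}

\begin{proof}
Let $Z=\sum_{i=1}^m[-v_i,v_i]$ with all $v_i\neq0$. Call a generator \emph{redundant} if the other generators span $\R^n$. If none is redundant, then $Z$ is a parallelotope. Otherwise, we may assume that $v_1=e_n$ is redundant. Put $Z'=\sum_{i\geq2}[-v_i,v_i]$, $A_t(x,y)=(x,(1-t)y)$, and $\rho=|Z'|/(|Z|-|Z'|)>0$. Define
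\[
 Z_t=A_tZ'+(1+\rho t)[-v_1,v_1],\qquad-1/\rho\leq t\leq1.
\]
Each generator moves parallel to $e_n$ at constant speed, so this is a shadow system. Its volume is $(1-t)|Z'|+(1+\rho t)(|Z|-|Z'|)=|Z|$.

At $t=-1/\rho$, the first generator vanishes, and at $t=1$ it is not redundant. If $v_i$ is not redundant at $t=0$, then the other generators lie in a hyperplane containing $e_n$, and they stay in it for all $t$. So, after zero generators are discarded, both endpoints have fewer redundant generators than $Z$. Lemma \ref{lem:descent} and induction finish the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{thm:simplex} and \ref{thm:cube}]
Proposition \ref{prop:local} gives Theorem \ref{thm:simplex}(ii) and the local part of Theorem \ref{thm:cube}. By John's theorem, $d\leq n^2$. So Proposition \ref{prop:product} gives Theorem \ref{thm:simplex}(iv) for $n\geq3$. For $n=2$, that case is contained in (i).

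Let $P$ be a polytope as in Lemma \ref{lem:simplices} and $K=T$, or let $P$ be a zonotope and $K=Q$. Then $P$ descends to an affine image of $K$, through centrally symmetric domains in the second case. Since $d(\cdot,K)$ is continuous, the path contains a domain $P'$ with
\[
 d(P',K)-1=\min\{d(P,K)-1,\epsilon_0\}\geq\frac{\epsilon_0}{n^2}\,(d(P,K)-1),
\]
where we take $\epsilon_0\leq1$. Proposition \ref{prop:local} yields
\[
 \kappa(P)\geq\kappa(P')\geq\Bigl[1+\frac{c\,\epsilon_0}{n^2}(d(P,K)-1)\Bigr]\kappa(K).
\]
This proves Theorem \ref{thm:simplex}(iii). The constant depends only on $n$, and both sides are continuous in $P$. Approximation by polygons gives Theorem \ref{thm:simplex}(i), and approximation by zonotopes completes the proof of Theorem \ref{thm:cube}.
\end{proof}

\begin{remark}\label{rem:open}
For $n\geq3$, Lemma \ref{lem:removal} reduces Le's simplex conjecture to polytopes with no nontrivial admissible speed. The three-dimensional count in Lemma \ref{lem:simplices} already fails for combinatorial cubes. In \cite{CLXX}, such polytopes are handled by passing to the polar body, and we have no counterpart of that step for $\lambda$. For arbitrary convex domains, Proposition \ref{prop:product} and the general Mahler inequality $n!\,\cP(\Omega)\geq(n+1)^{n+1}/n!\geq e^n$ from the preprint \cite{OAIgen} give the weaker bound $\kappa(\Omega)\geq(e/4)^{2n}\kappa(T)$.
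\end{remark}

\end{document}
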